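\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\Sp{{\rm Sp}}\def\PSp{{\rm PSp}}\def\SU{{\rm SU}}\def\PU{{\rm PU}}
\def\SO{{\rm SO}}\def\Spin{{\rm Spin}}\def\U{{\rm U}}\def\OO{{\rm O}}
\def\KO{K{\rm O}}\def\KSp{K{\rm Sp}}\def\Sq{{\rm Sq}}
\def\Aut{{\rm Aut}}\def\tr{{\rm tr}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\HH{{\mathbb H}}

\begin{document}

\title{Reductions of structure group over $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Lie group $G$ and every $7$-dimensional representation of $G$, we give necessary and sufficient cohomological conditions for a vector bundle over a closed $7$-manifold to admit a $G$-structure. No orientability, spin or spin$^c$ hypothesis is made on the manifold or the bundle. As applications, a closed $7$-manifold has four independent vector fields if and only if $w_4=0$, and every orientable $7$-manifold immerses in $\R^{10}$.
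\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth $7$-manifold and $\xi$ a real vector bundle over $M$. Let $V$ be a real representation of a compact Lie group $G$, with $\dim V=\dim\xi\ge7$. A \emph{$G$-structure} on $\xi$ is an isomorphism $\xi\cong P\times_GV$, where $P$ is a principal $G$-bundle. We ask when one exists, the case of main interest being $\dim V=7$.

\v Cadek, Crabb and Sala\v c \cite[Theorem 4.1]{CCS} gave a criterion for $G=\U(2)$, with consequences for $\Sp(1)$ and $\SO(3)$. They assume that $M$ and $\xi$ are spin$^c$ and that $w_2(\xi)=w_2(M)$, and they consider bundles $P$ whose first Chern class reduces to $w_2(M)$. Theorem \ref{main} below answers the question for all $M$, $\xi$, $G$ and $V$.

The main point is that the secondary obstruction on the top cell of $M$ can always be removed. Either Poincar\'e duality shows that it lies in the indeterminacy, or a $\KO$-theoretic invariant forces it to vanish. The use of $\KO$-theory for such a purpose goes back to \cite{AD,CS} and is also the method of \cite{CCS}. We use a twisted quaternionic Thom class, which needs no orientation of $M$.

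Here is the result for connected $G$. Let $K=K_1\times\dots\times K_r$ be the simply connected cover of $[G,G]$, with simple factors $K_i$. Let $\iota_i$ be the standard generator of $H^4(BK_i;\Z)$. Write $q_1=\frac12p_1$ for the spin characteristic class and define integers $a_i$ by $q_1(V|K)=-\sum a_i\iota_i$.

A principal $G$-bundle has a primary characteristic class in $H^2(M;\pi_1G)$, which we call its \emph{type}. Given any class $\tau$ in this group, let $Y\to M$ be the pullback of $BG\to K(\pi_1G,2)$ along $\tau$. The space $Y$ carries a tautological vector bundle $V_\tau$, and it is the fibre product of fibrations $Y_i\to M$ with fibres $BK_i$. The adjoint representation sends $\tau$ to classes $\tau_i$ with coefficients in the centre of $K_i$. We write $\beta$ for the integral Bockstein and $v_2=w_2+w_1^2$ for the Wu class. Pullbacks from a base, and reduction mod $2$ in formulas involving Steenrod squares, are left implicit.

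\begin{thm}\label{conn}
Let $G$ be connected. Then $\xi$ has a $G$-structure of type $\tau$ if and only if $\xi-V_\tau$ is spin and
$$q_1(\xi-V_\tau)=\sum a_iu_i$$
for some classes $u_i\in H^4(Y_i;\Z)$ which restrict to $\iota_i$ on the fibre and satisfy
\begin{align*}
\Sq^2u_i&=\tau_i\,u_i&&\text{if }K_i=\Sp(n),\ n\ge1,\\
\Sq^3u_i&=\beta(\tau_i)\,u_i&&\text{if }K_i=\SU(n),\ n\ge3.
\end{align*}
The first equation holds automatically if $\tau_i=v_2(M)$, and the second if $M$ is orientable.

If $P_0$ is any principal $G$-bundle of type $\tau$, the same criterion holds with $V_\tau$ replaced by $P_0\times_GV$ and with the $u_i$ ranging over $H^4(M;\Z)$.
\end{thm}

When $\pi_1G$ is torsion-free, every type is represented by a bundle $P_0$ induced from a maximal torus, so the criterion involves only the cohomology of $M$. In general it is stated on $Y$, and it encodes a secondary invariant on $M$. For $\SO(3)$ this is the $k$-invariant studied by Antieau and Williams \cite{AW}. The Stiefel--Whitney and Pontrjagin classes of $\xi$ alone do not decide the question (Remark \ref{ex}).

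For a representation $V$ of $\U(2)$ write $p_1(V)=-2a(V)c_2+b(V)c_1^2$. These integers are tabulated in \cite{CCS}.

\begin{thm}\label{u2}
Let $G=\U(2)$ and $b(V)=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $\lambda$ be a complex line bundle with $c_1(\lambda)=l$. Then $\xi$ has a $\U(2)$-structure with $c_1=l$ if and only if $\xi-\varepsilon\lambda$ is spin and
$$q_1(\xi-\varepsilon\lambda)=ml^2-a(V)z$$
for some $z\in H^4(M;\Z)$ with $\Sq^2z=lz$.
\end{thm}

If $l$ reduces to $v_2(M)$, the equation $\Sq^2z=lz$ is automatic, and we recover \cite[Theorem 4.1]{CCS}. Taking $l=0$ extends \cite[Theorem 1.1]{CCS} to all $M$.

In the next statement $W_5(\xi)$ is the primary obstruction to three independent sections. It has integer coefficients twisted by $w_1(\xi)$.

\begin{cor}\label{fields}
Let $\dim\xi=7$.
\begin{enumerate}
\item $\xi$ has two independent sections if and only if $w_6(\xi)=0$.
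\item Suppose that $w_2(\xi)+w_1(\xi)^2=v_2(M)$, as is the case for $\xi=TM$. Then $\xi$ has three independent sections if and only if $W_5(\xi)=0$, and four if and only if $w_4(\xi)=0$.
\end{enumerate}
\end{cor}

Two and three sections have been studied extensively \cite{T,AD,CS,Ko}, and we claim no priority for those cases. The criterion for four sections is proved in \cite[Corollary 4.2]{CCS} under the spin$^c$ hypothesis.

\begin{cor}\label{imm}
Every orientable manifold of dimension $m=6$ or $7$, compact or not, immerses in $\R^{m+3}$, and in particular is spin$^h$. The codimension cannot be lowered.
\end{cor}

Cohen's theorem \cite{Co} gives codimension $4$ for closed manifolds of these dimensions. Codimension $3$ was obtained by Little \cite{L} for spin manifolds, and it follows from \cite{CCS} for closed spin$^c$ manifolds. It is the bound that Davis and Wilson \cite{DW} identify as the best one could hope for in the orientable case. The spin$^h$ property is due to Albanese and Milivojevi\'c \cite{AM} for compact manifolds, and for non-compact ones under a condition on $H^5(M;\Z)$.

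\section{The spin characteristic class}

A virtual real vector bundle is \emph{spin} if $w_1$ and $w_2$ vanish. Its class $q_1\in H^4(-;\Z)$ does not depend on the spin structure. This class is additive, satisfies $2q_1=p_1$, reduces to $w_4$, and equals $-c_2$ on special unitary bundles; see \cite[Section 2]{CCV}. The following is the relative form of \cite[Proposition 3.4]{CCS}.

\begin{prop}\label{class}
Real vector bundles $\xi,\xi'$ over a complex of dimension at most $7$ are stably isomorphic if and only if $\xi-\xi'$ is spin and $q_1(\xi-\xi')=0$. If they are stably isomorphic and have the same dimension $N\ge7$, they are isomorphic.
\end{prop}

\begin{proof}
The maps $q_1:B\Spin\to K(\Z,4)$ and $B\OO(N)\to B\OO$ induce isomorphisms on $\pi_j$ for $j\le7$. For $N=7$ this uses $\pi_6\SO(7)=0$. Hence both induce bijections on homotopy classes of maps from a $7$-complex.
\end{proof}

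\section{Principal bundles on $7$-manifolds}

We write $B[j]$ for the $j$th Postnikov section of a space $B$, and $\PSp(n)=\Sp(n)/\{\pm1\}$. The type of a $\PSp(n)$-bundle is its obstruction to lifting to $\Sp(n)$. The proof of the following vanishing result is deferred to Section 6.

\begin{prop}\label{van}
Let $N$ be a closed connected manifold of dimension $d=6$ or $7$. Suppose that its stable normal bundle is $\zeta\oplus\lambda_1\oplus\dots\oplus\lambda_{8-d}$, where $\zeta$ is orientable and the $\lambda_i$ are real line bundles. Let $N_0$ be the complement of an open disc in $N$. Then every principal $\PSp(n)$-bundle over $N_0$ of type $w_2(\zeta)|N_0$ extends over $N$.
\end{prop}

In this section $K$ is a compact, simple, simply connected Lie group and $A=\Aut(K)$. Let $\iota\in H^4(BK;\Z)$ be the generator of which $-p_1$ of the adjoint representation is a positive multiple. It is fixed by $A$, and it is $c_2$ for $\Sp(n)$ and $\SU(n)$. We use the following standard facts \cite{MT}.
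\begin{itemize}
\item If $K=\Sp(n)$, $n\ge1$, we call $K$ \emph{symplectic}. Then $A=\PSp(n)$. The groups $\pi_5BK$ and $\pi_6BK$ are stable and have order $2$, and composition with the Hopf map $\eta$ takes the first onto the second.
\item If $K=\SU(n)$, $n\ge3$, we call $K$ \emph{unitary}. Then $A=\PU(n)\rtimes\Z/2$, $\pi_5BK=0$ and $\pi_6BK=\Z$. Complex conjugation acts on the last group by $-1$.
\item For all other $K$ we have $\pi_5BK=\pi_6BK=0$.
\end{itemize}

Let $X$ be a connected complex and $\tau:X\to BA[2]$ a map. Let $p:Y\to X$ be the pullback of $BA\to BA[2]$; its fibre is $BK$. A \emph{fibre class} is a class $u\in H^4(Y;\Z)$ restricting to $\iota$ on the fibre. We say that $u$ is \emph{realized} if $s^*u=0$ for some section $s$ of $p$. By the Serre exact sequence, two fibre classes differ by an element of $H^4(X;\Z)$, and every section kills exactly one fibre class. The same holds for a section defined only over the skeleton $X^{(5)}$, since restriction to that skeleton does not change $H^4$.

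A fibre class $u$ trivializes the $K(\Z,4)$-fibration over $X$ induced from $BA[4]\to BA[2]$. The zero section of this trivialization is a lift $f_u:X\to BA[4]$ of $\tau$, and every lift arises in this way. The class $u$ is realized if and only if $f_u$ lifts to $BA$.

In degrees at most $7$, the mod $2$ cohomology of $BK$ has basis $1,\iota$ in the symplectic case and $1,\iota,\Sq^2\iota$ in the unitary case. The Leray--Hirsch argument therefore gives unique expansions
\begin{align}
\Sq^2u&=\alpha_2u+\kappa(u)&&\text{($K$ symplectic)},\label{eqC}\\
\Sq^3u&=\alpha_1\Sq^2u+\alpha_3u+\kappa(u)&&\text{($K$ unitary)},\label{eqA}
\end{align}
with $\alpha_j\in H^j(X;\Z/2)$. The constant term $\kappa(u)$ lies in $H^6(X;\Z/2)$ or $H^7(X;\Z/2)$, respectively. For all other $K$ we put $\kappa(u)=0$. These classes are natural in $X$, and clearly $\kappa(u)=0$ if $u$ is realized.

\begin{lem}\label{const}
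For symplectic or unitary $K$, the class $\kappa(u)$ is the mod $2$ reduction of the first obstruction to lifting $f_u$ to $BA$.
\end{lem}

\begin{proof}
Put $j=5$ in the symplectic case and $j=6$ in the unitary case. The fibre $F$ of $BA\to BA[4]$ is $(j-1)$-connected, and $H^j(F;\Z/2)=\Z/2$. The mod $2$ reduction $\bar k$ of the universal first obstruction is the transgression of the generator.

The map $(p,u):Y\to X\times K(\Z,4)$ is induced from $BA\to BA[4]$ by a map whose restriction to $X\times\{0\}$ is $f_u$. By the Serre exact sequence, the kernel of $(p,u)^*$ in mod $2$ cohomology of degree $j+1$ is spanned by the pullback of $\bar k$. Replace $u$ by the fundamental class of $K(\Z,4)$ in \eqref{eqC} or \eqref{eqA} and take the difference of the two sides. This is a non-zero element of the kernel, so it equals the pullback of $\bar k$. Now restrict to $X\times\{0\}$.
\end{proof}

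\begin{lem}\label{coeff}
In the symplectic case $\alpha_2=\tau\in H^2(X;\Z/2)$. In the unitary case, if $\tau$ comes from a map $X\to B\PU(n)[2]=K(\Z/n,2)$, then $\alpha_1=0$ and $\alpha_3=\beta\tau$.
\end{lem}

\begin{proof}
By naturality the coefficients come from $B\PSp(n)[4]$ or $B\PU(n)[4]$. In degrees at most $3$ these spaces have the cohomology of $K(\Z/2,2)$ and $K(\Z/n,2)$. Hence $\alpha_2=\epsilon\tau$, or $\alpha_1=0$ and $\alpha_3=\epsilon\beta\tau$, with $\epsilon\in\Z/2$ depending only on $K$. For $\SU(n)$ with $n$ odd, $\beta\tau$ vanishes mod $2$ and we are done.

In the remaining cases take $X=B\SO(4)$. The homomorphisms $\Spin(4)=\Sp(1)\times\Sp(1)\to\Sp(n)$ sending $(g,h)$ to ${\rm diag}(g,g,\dots,g)$ and to ${\rm diag}(h,g,\dots,g)$ induce two $\PSp(n)$-bundles of type $w_2$. They give sections $s_0,s_1$ of $Y$. Choose $u$ with $s_0^*u=0$ and put $z=s_1^*u$. On $B\Spin(4)$ the class $z$ becomes the difference of the two second Chern classes, which is the Euler class up to sign. Since $H^4(B\SO(4);\Z)$ is torsion-free, $z=\pm e$. Applying $s_1^*$ to \eqref{eqC} gives $\Sq^2w_4=\alpha_2w_4$. As $\Sq^2w_4=w_2w_4\ne0$, we get $\epsilon=1$. For $\SU(2n)$, compose with $\Sp(n)\subset\SU(2n)$ and use $\Sq^3w_4=w_3w_4\ne0$.
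\end{proof}

In the unitary case, let $\omega\in H^1(X;\Z/2)$ be the composite of $\tau$ with $BA[2]\to BA[1]=K(\Z/2,1)$.

\begin{thm}\label{real}
Let $X=M$ be a closed connected $7$-manifold and let $u$ be a fibre class.
\begin{enumerate}
\item The class $u$ is realized if and only if $\kappa(u)=0$.
\item We have $\kappa(u)=0$ if $K$ is symplectic and $\tau=v_2(M)$, or if $K$ is unitary and $\omega=w_1(M)$.
\end{enumerate}
\end{thm}

\begin{proof}
The obstructions to lifting $f_u$ lie in $H^6(M;\pi_5BK)$ and $H^7(M;\pi_6BK)$. So only symplectic and unitary groups need attention.

Let $K$ be unitary. There is a single obstruction $o\in H^7(M;\Z_\omega)$, with coefficients twisted by $\omega$. It is a torsion class, because the double cover of $BA[4]$ has the rational cohomology of $K(\Z,4)$. If $\omega=w_1(M)$, then $H^7(M;\Z_\omega)=\Z$ and $o=0$. Otherwise $H^7(M;\Z_\omega)=\Z/2$, and reduction mod $2$ is an isomorphism. Both assertions now follow from Lemma \ref{const}.

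From now on $K$ is symplectic. Write the stable normal bundle of $M$ as $\zeta\oplus\det TM$. Then $\zeta$ is orientable and $w_2(\zeta)=v_2(M)$.

To prove (2), let $x\in H^1(M;\Z/2)$ and let $N$ be a component of a hypersurface dual to $x$. Its stable normal bundle is the sum of $\zeta|N$ and two line bundles. Since $N_0$ has the homotopy type of a $5$-complex, $f_u|N_0$ lifts to $BA$. By Proposition \ref{van} the resulting bundle extends over $N$. As $\pi_6BA[4]=0$, the extension lifts $f_u|N$ up to homotopy. Thus $\kappa(u)|N=0$. Summing over the components gives $(x\kappa(u))[M]=0$ for all $x$, so $\kappa(u)=0$.

To prove (1), suppose that $\kappa(u)=0$. By Lemma \ref{const}, $f_u$ has a lift $g:M\to BA[5]$. Let $k\in H^7(BA[5];\Z/2)$ be the next $k$-invariant. We must choose $g$ so that $g^*k=0$. First we show:
\begin{equation}\label{top}
g^*k=0\quad\text{for every map $g:M\to BA[5]$ of type $v_2(M)$.}
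\end{equation}
Indeed, $M_0$ has the homotopy type of a $6$-complex, so $g|M_0$ lifts to $BA$. The resulting bundle extends over $M$ by Proposition \ref{van}. The extension lifts $g$ up to homotopy, since $\pi_7BA[5]=0$.

The fibration $BA[5]\to BA[4]$ is principal with fibre $K(\Z/2,5)$. So $g$ can be altered by any $y\in H^5(M;\Z/2)$ to another lift $g+y$ of $f_u$. The restriction of $k$ to the fibre is $\Sq^2$ of the fundamental class, because $\eta$ acts non-trivially on $\pi_5BK$. The space $BA[5]$ is simply connected, and its second mod $2$ cohomology group is generated by the universal type. Applying the K\"unneth formula to the action map, we obtain a universal constant $\epsilon\in\Z/2$ with
$$(g+y)^*k=g^*k+\Sq^2y+\epsilon\tau y=g^*k+(v_2(M)+\epsilon\tau)y.$$
To find $\epsilon$, take $M=\C P^2\times S^3$ and the bundle induced from the Hopf bundle by $\U(1)\cong\U(1)/\{\pm1\}\subset\PSp(n)$. Its type is $v_2(M)\ne0$. By \eqref{top}, $(1+\epsilon)v_2(M)y=0$ for all $y$, whence $\epsilon=1$.

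Return to a general $M$. If $\tau=v_2(M)$, we are done by \eqref{top}. If not, Poincar\'e duality provides $y$ with $(v_2(M)+\tau)y=g^*k$, and then $(g+y)^*k=0$.
\end{proof}

The next statement was proved in \cite[Proposition 3.5]{CCS} for orientable $M$ and $l\equiv w_2(M)$.

\begin{cor}\label{rank2}
Classes $l\in H^2(M;\Z)$ and $z\in H^4(M;\Z)$ are the Chern classes of a complex $2$-plane bundle over $M$ if and only if $\Sq^2z=lz$. This equation always holds if $l$ reduces to $v_2(M)$.
\end{cor}

\begin{proof}
Take $K=\Sp(1)$ and let $\tau$ be the reduction of $l$. Then $Y$ is also the pullback of $c_1:B\U(2)\to K(\Z,2)$ along $l$. The class $u=c_2-z$ is a fibre class. Since $\Sq^2c_2=c_1c_2$, we have $\kappa(u)=\Sq^2z+lz$. Apply Theorem \ref{real}.
\end{proof}

\begin{remark}
The corollary fails for general $7$-complexes. On $S^4\cup_{\eta^2}e^7$ the generator $z$ of $H^4$ satisfies $\Sq^2z=0$. It is not the second Chern class of a $2$-plane bundle, because $\eta^2$ is non-zero in $\pi_6B\SU(2)$.
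\end{remark}

\section{Representations of compact groups}

Now let $G$ be any compact Lie group, with identity component $G_0$. Let $K=\prod_{i\in I}K_i$ be the simply connected cover of $[G_0,G_0]$, written as a product of simple groups. The \emph{type} of a principal $G$-bundle over $M$ is the homotopy class of the composite $M\to BG\to BG[2]$. For connected $G$ this agrees with the earlier definition.

Fix $\tau:M\to BG[2]$ and let $Y\to M$ be the pullback of $BG\to BG[2]$. Its fibre is $BK$, and its sections give the bundles of type $\tau$. Let $V_\tau$ be the vector bundle over $Y$ associated with $V$. As $BK$ is $3$-connected, $w_1(V_\tau)$ and $w_2(V_\tau)$ are classes on $M$ determined by $\tau$.

We split $Y$ according to the simple factors. Conjugation gives a map $BG\to B\Aut(K)$ which is an isomorphism on $\pi_j$ for $j\ge3$. So $Y$ is also a pullback of $B\Aut(K)\to B\Aut(K)[2]$. The group $\Aut(K)$ is a product of wreath products $A^k\rtimes S_k$, where $A$ is the automorphism group of a simple factor. For each of them the Postnikov map is
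$$(BA)^k\times_{S_k}ES_k\longrightarrow(BA[2])^k\times_{S_k}ES_k.$$
A map from $M$ to $Z^k\times_{S_k}ES_k$ amounts to a $k$-sheeted covering of $M$ together with a map from the covering space to $Z$.

Thus $\tau$ determines a covering $\widehat M\to M$ with fibre $I$. Each component $C$ of $\widehat M$ is a closed connected $7$-manifold. It comes with a simple group $K_C$ and a map $\tau_C:C\to B\Aut(K_C)[2]$, and so with a fibration $Y_C\to C$ as in Section 3. The fibre of $Y$ over $x\in M$ is the product of the fibres of the $Y_C$ over the points above $x$. In particular, a section $s$ of $Y$ is the same as a family of sections $s_C$ of the $Y_C$.

For $u\in H^4(Y_C;\Z)$, define $\tr_C(u)\in H^4(Y;\Z)$ by pulling $u$ back along the projection $Y\times_MC\to Y_C$ and then applying the transfer of the covering $Y\times_MC\to Y$. If $u$ is a fibre class, $\tr_C(u)$ restricts on $BK$ to the sum of the $\iota_i$ belonging to $C$.

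Finally, write $q_1(V|K)=-\sum a_i\iota_i$. The integers $a_i$ are constant on the orbits of $\pi_0G$ in $I$, so each component $C$ has a well-defined coefficient $a_C$.

\begin{thm}\label{main}
Let $M$ be a closed connected $7$-manifold, $V$ a real representation of a compact Lie group $G$, and $\xi$ a real vector bundle over $M$ with $\dim\xi=\dim V\ge7$. Then $\xi$ has a $G$-structure of type $\tau$ if and only if
$$w_1(\xi)=w_1(V_\tau),\qquad w_2(\xi)=w_2(V_\tau),$$
and there are fibre classes $u_C\in H^4(Y_C;\Z)$ such that
$$q_1(\xi-V_\tau)=\sum_Ca_C\,\tr_C(u_C)\qquad\text{and}\qquad\kappa(u_C)=0\ \text{ for all }C.$$
The condition $\kappa(u_C)=0$ can be omitted unless $K_C$ is symplectic with $\tau_C\ne v_2(C)$ or unitary with $\omega_C\ne w_1(C)$.
\end{thm}

\begin{proof}
The conditions on $w_1$ and $w_2$ are necessary, and we assume them. For any fibre classes $u_C$, the class
$$\Delta=q_1(\xi-V_\tau)-\sum_Ca_C\,\tr_C(u_C)$$
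vanishes on the fibre $BK$. So it belongs to $H^4(M;\Z)\subset H^4(Y;\Z)$. Let $s$ be a section of $Y$ over $M$, or just over $M^{(5)}$, with $s_C^*u_C=0$ for all $C$. Naturality of the transfer gives
\begin{equation}\label{delta}
\Delta=q_1(\xi-s^*V_\tau).
\end{equation}

If $\xi\cong s^*V_\tau$, take for $u_C$ the fibre class killed by $s_C$. Then $\kappa(u_C)=0$, and $\Delta=0$ by \eqref{delta}.

Conversely, suppose that $\Delta=0$ and that all $\kappa(u_C)$ vanish. Theorem \ref{real}(1), applied to each $C$, gives sections $s_C$ with $s_C^*u_C=0$. They form a section $s$ of $Y$. By \eqref{delta} and Proposition \ref{class}, $\xi\cong s^*V_\tau$. The last assertion is Theorem \ref{real}(2).
\end{proof}

A map $M^{(5)}\to BG[2]$ extends to $M$, uniquely up to homotopy. So a $G$-structure over the $5$-skeleton already has a type on $M$.

\begin{cor}\label{skel}
Suppose that $\xi|M^{(5)}$ has a $G$-structure of type $\tau$, and that $\omega_C=w_1(C)$ whenever $K_C$ is unitary. Then $\xi$ has a $G$-structure of type $\tau$ in each of the following cases:
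\begin{enumerate}
\item the given structure extends over $M^{(6)}$;
\item $\tau_C=v_2(C)$ whenever $K_C$ is symplectic.
\end{enumerate}
\end{cor}

\begin{proof}
The conditions on $w_1$ and $w_2$ are detected on $M^{(5)}$. Take the fibre classes killed by the given section over $M^{(5)}$. By \eqref{delta}, $\Delta=0$. In case (1), for symplectic $K_C$, the class $\kappa(u_C)\in H^6(C;\Z/2)$ vanishes on $C^{(6)}$ and so is zero. All the remaining conditions in Theorem \ref{main} are automatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
For connected $G$ the components of $\widehat M$ are copies of $M$ indexed by $I$, and $\omega_C=0$. By Lemma \ref{coeff}, the conditions $\kappa(u_i)=0$ are the stated equations; note that $H^*(M;\Z/2)\to H^*(Y_i;\Z/2)$ is injective by Leray--Hirsch. This gives the first part.

Given $P_0$, let $u_i^0$ be the fibre classes killed by the corresponding section. They satisfy the Steenrod equations, and by \eqref{delta}
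$$q_1(\xi-V_\tau)=\sum a_iu_i^0+q_1(\xi-P_0\times_GV).$$
An arbitrary fibre class has the form $u_i^0+z_i$ with $z_i\in H^4(M;\Z)$. Substituting gives the second part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{u2}]
Over $B\U(2)$ the relation $w_2^2\equiv p_1$ gives $w_2(V)=\varepsilon c_1$. So $V-\varepsilon\det$ is spin. As $H^4(B\U(2);\Z)$ is torsion-free, its class $q_1$ is $mc_1^2-a(V)c_2$. The result follows from Corollary \ref{rank2} and Proposition \ref{class}.
\end{proof}

\begin{remark}\label{ex}
The equation $\Sq^2z=lz$ cannot be dropped, even when $M$ is spin$^c$ and $\xi$ is spin. Let $M=L\times\C P^2$, where $L=S^3/(\Z/4)$ is a lens space. Then $H^4(M;\Z)=\Z h^2\oplus(\Z/4)th$, where $t$ and $h$ generate $H^2(L;\Z)$ and $H^2(\C P^2;\Z)$. Since $q_1:B\Spin\to K(\Z,4)$ is $8$-connected, there is a $7$-dimensional spin bundle $\xi$ with $q_1(\xi)=2th$. All its Stiefel--Whitney and Pontrjagin classes vanish, and $q_1(\xi)$ is even.

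Four independent sections would give an $\Sp(1)$-structure with $a(V)=2$. But the solutions of $-2z=2th$ are $z=\pm th$, and $\Sq^2(th)=th^2\ne0$. So $\xi$ does not have four independent sections.
\end{remark}

\begin{proof}[Proof of Corollary \ref{fields}]
Necessity is clear. For sufficiency we apply Corollary \ref{skel} to $G=\OO(j)$ acting on $\R^j\oplus\R^{7-j}$, for $j=5,4,3$. All the simple factors are symplectic.

For $j=5$, the class $w_6(\xi)$ is the primary obstruction to two sections. If it vanishes there are two sections over $M^{(6)}$, and case (1) applies.

For $j=4$, the vanishing of $W_5(\xi)$ gives three sections over $M^{(5)}$. Here $\widehat M$ is the double covering defined by $w_1(\xi)$. The class $\tau_C$ is $w_2$ of the bundle of self-dual $2$-forms, that is, the pullback of $w_2(\xi)$. Since $w_1(\xi)$ vanishes on $C$, the hypothesis gives $\tau_C=v_2(C)$, and case (2) applies.

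For $j=3$, the primary obstruction is $w_4(\xi)$. Moreover $\pi_4(\SO(7)/\SO(3))=0$, because $\pi_4\SO(7)=0$ and $\pi_3\SO(3)\to\pi_3\SO(7)$ is injective. So if $w_4(\xi)=0$, then $\xi|M^{(5)}\cong\alpha\oplus\R^4$ for a $3$-plane bundle $\alpha$. Now $\widehat M=M$ and
$$\tau_C=w_2(\Lambda^2\alpha)=w_2(\xi)+w_1(\xi)^2=v_2(M),$$
so case (2) applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{imm}]
By Hirsch's theorem \cite{H}, it suffices to represent the stable normal bundle $\nu$ by a $3$-plane bundle. Multiplying by $S^1$ if necessary, we may assume that the manifold $X$ is connected of dimension $7$. Represent $\nu$ by a $7$-plane bundle.

Suppose that $X$ is closed. The Wu class $v_4=w_4+w_2^2$ vanishes for dimensional reasons, and it equals $w_4(\nu)$. Also $w_1(\nu)=0$ and $w_2(\nu)=v_2(X)$. So $\nu$ has four independent sections by Corollary \ref{fields}.

Suppose that $X$ is open, and exhaust it by compact connected submanifolds $W$ of codimension $0$. The double $DW=\partial(W\times[0,1])$ is closed and orientable. It retracts onto $W$, and its stable normal bundle is the pullback of $\nu$. A mod $2$ class on $X$ vanishes if it vanishes on every $W$, hence if its pullback to every $DW$ vanishes. Thus $w_4(\nu)=0$, and $\nu$ has an $\SO(3)$-structure over $X^{(5)}$. Let $u$ be the corresponding fibre class. By Theorem \ref{real}(2), $\kappa(u)$ vanishes on every $DW$, so $\kappa(u)=0$. Since $H^7(X;\Z/2)=0$, Lemma \ref{const} shows that $u$ is realized. By \eqref{delta} and Proposition \ref{class}, the resulting $3$-plane bundle represents $\nu$.

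This bundle is orientable and has $w_2=w_2(X)$, which is the spin$^h$ condition \cite{AM}. Finally, $\SU(3)/\SO(3)\times S^{m-5}$ has $w_3(\nu)\ne0$, so it does not immerse in $\R^{m+2}$.
\end{proof}

\section{Dimension $6$}

In dimension $6$ we treat only oriented manifolds and connected groups. The following extends \cite[Theorem 5.3]{CCS}, and uses the notation of Theorem \ref{conn}.

\begin{thm}
Let $\xi$ be an oriented $6$-plane bundle over a closed connected oriented $6$-manifold $M$. Let $V$ be an oriented $6$-dimensional representation of a compact connected group $G$. Then $\xi$ has a $G$-structure of type $\tau$ if and only if $\xi-V_\tau$ is spin and there are fibre classes $u_i$ such that
\begin{enumerate}
\item $q_1(\xi-V_\tau)=\sum a_iu_i$, and $\Sq^2u_i=\tau_iu_i$ for every symplectic $K_i$;
\item if every unitary $K_i$ acts trivially on $V$, then $e(V_\tau)\equiv\pm e(\xi)$ modulo the ideal of $H^*(Y;\Q)$ generated by the $u_i$.
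\end{enumerate}
\end{thm}

\begin{proof}
Over a $6$-complex the only obstructions to realizing the $u_i$ are the classes $\kappa(u_i)$ of the symplectic factors. By Lemmas \ref{const} and \ref{coeff}, formula \eqref{delta} and Proposition \ref{class}, condition (1) holds exactly when some section $s$ kills the $u_i$ and makes $s^*V_\tau$ stably isomorphic to $\xi$. Stably isomorphic oriented $6$-plane bundles over $M$ are isomorphic if and only if their Euler classes agree up to sign \cite[Theorem 7.1]{CCS}.

Suppose that all unitary factors act trivially. Only these factors contribute to $H^6(BK;\Q)$, so $e(V_\tau)$ vanishes rationally on the fibre. Hence $e(V_\tau)=e_0+\sum e_iu_i$ with $e_0,e_i\in H^*(M;\Q)$. Then $e(s^*V_\tau)=e_0$, and (2) says precisely that $e_0=\pm e(\xi)$.

Otherwise some factor $K_i$ is $\SU(3)$ acting on $\C^3$ or $\SU(4)=\Spin(6)$ acting on $\R^6$. In both cases a generator of $\pi_6BK_i$ gives a stably trivial bundle over $S^6$ with Euler number $\pm2$. By altering $s$ on a disc we can therefore change the Euler number by any even integer, keeping the stable class. The Euler numbers of $\xi$ and $s^*V_\tau$ have the same parity, since $w_6$ is stable. So they can be made equal.
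\end{proof}

\section{A vanishing theorem in $\KO$-theory}

It remains to prove Proposition \ref{van}. Put $R=\R P^\infty$ and let $j:S^1\to R$ be the inclusion of the bottom cell. The first assertion below is the $\KO$-theoretic form of the familiar fact that the Lie-framed torus is not a ${\rm Pin}^-$ boundary; see \cite{KT}.

\begin{lem}\label{ko}
The elements $\eta^2[j]\in\widetilde{\KO}_3(R)$ and $\eta[j\wedge j]\in\widetilde{\KO}_3(R\wedge R)$ are non-zero.
\end{lem}

\begin{proof}
In the spectral sequence $E^2_{p,q}=\widetilde H_p(R;\KO_q)$, the first element is represented by the generator of $E^2_{1,2}$. A differential hitting it would start at some $E_{p,q}$ with $p+q=4$ and $p\ge3$. If $4$ divides $q$, this group is zero because $p$ is even. The remaining possibilities are $(p,q)\equiv(3,1)$ and $(2,2)$ mod $8$.

In these two cases, $d^2:E^2_{p+2,q-1}\to E^2_{p,q}$ is dual to $\Sq^2:H^p(R;\Z/2)\to H^{p+2}(R;\Z/2)$, preceded in the first case by reduction mod $2$. This $\Sq^2$ is non-zero for $p\equiv2,3$ mod $4$, and reduction mod $2$ is onto in odd degrees. So $E^2_{p,q}$ consists of boundaries and supports no differential. Hence $\eta^2[j]\ne0$.

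The map $j:K(\Z,1)\to K(\Z/2,1)$ is an $H$-map, and the Hopf construction on the multiplication of $S^1$ is $\eta$. The Hopf construction on $R$ is therefore a stable map $R\wedge R\to R$ carrying $[j\wedge j]$ to $\eta[j]$. It sends the second element to the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{van}]
Let $P$ be the given bundle. Its restriction to $\partial N_0=S^{d-1}$ is classified by an element
$$\theta\in\pi_{d-1}B\PSp(n)=\pi_{d-1}\KSp=\Z/2,$$
and we must show that $\theta=0$. Under the identification $\KSp=\Sigma^4\KO$, the non-zero element of this group is $\eta^{d-5}$.

Embed $N$ in Euclidean space with normal bundle $\nu=\zeta\oplus\lambda_1\oplus\dots\oplus\lambda_{8-d}$, where $\dim\zeta=8k$. Put $r=\dim\nu=8k+8-d$ and orient $\zeta$. Since $P$ has type $w_2(\zeta)$, the structure group $\SO(8k)\times\PSp(n)$ of the pair $(\zeta|N_0,P)$ lifts to
$$\Gamma=\Spin(8k)\times_{\{\pm1\}}\Sp(n).$$
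Let $S^\pm$ be the real half-spin modules of $\Spin(8k)$. Then $S^\pm\otimes_\R\HH^n$ are quaternionic representations of $\Gamma$. Clifford multiplication between the associated bundles defines, as in \cite{ABS}, a class in the quaternionic $K$-theory of the Thom space. We regard it as a stable map
$$\Theta:N_0^\zeta\longrightarrow\Sigma^{8k}\KSp.$$
The Thom space of the universal real line bundle is $R$, and $j$ is the inclusion of a fibre. So $\Theta$ and the classifying maps of the $\lambda_i$ give a stable map
$$\phi:N_0^\nu\longrightarrow N_0^\zeta\wedge R^{\wedge(8-d)}\longrightarrow\Sigma^{8k}\KSp\wedge R^{\wedge(8-d)}.$$
Let $c:S^{d-1+r}\to(\partial N_0)^\nu$ be the stable Pontrjagin--Thom collapse. The collapse map of $N_0$ itself is a null-homotopy of $c$ in $N_0^\nu$. Hence
$$\phi\circ c=0\quad\text{in}\quad\widetilde{\KSp}_7(R^{\wedge(8-d)})=\widetilde{\KO}_3(R^{\wedge(8-d)}).$$

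We now compute this composite on the boundary. Trivialize $\zeta$ and the $\lambda_i$ over the deleted disc. Then
$$(\partial N_0)^\nu=S^{d-1}_+\wedge S^r\simeq S^{d-1+r}\vee S^r.$$
Up to sign, $c$ is the inclusion of the first summand, because the framed sphere bounds the framed disc. Over $\partial N_0$ the $\Gamma$-structure amounts to a lift of $P$ to a quaternionic bundle, with class $n[\HH]+\theta$. The restriction of $\Theta$ is the product of this class with the Bott generator of $\widetilde{\KO}(S^{8k})$. Consequently
$$\phi\circ c=\pm\,\theta\cdot[j^{\wedge(8-d)}].$$
If $\theta\ne0$, this is $\eta^2[j]$ for $d=7$ and $\eta[j\wedge j]$ for $d=6$, contradicting Lemma \ref{ko}. So $P$ is trivial on $\partial N_0$ and extends over $N$.
\end{proof}

\end{document}
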